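\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Trees with the most maximum matchings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heuberger and Wagner determined, for every $n$, the trees of order $n$ with the
largest number of maximum matchings. Their proof is long and partly
computer-assisted. We give a short proof of the full result, including
uniqueness, all exceptional orders and the seven asymptotic constants. It rests
on one exchange inequality and one product formula, and its numerical steps can
be checked with a pocket calculator.
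\end{abstract}

\maketitle

\section{Introduction and statement of main results}

When a counting parameter is maximised over all trees of a given order, the
answer is often a path, a star or a close relative of these. The number $m(T)$
of \emph{maximum matchings} of a tree $T$, that is, of matchings with as many
edges as possible, behaves quite differently. Let $M_n$ be its largest value on
trees of order $n$, and call a tree of order $n$ \emph{optimal} if it attains
$M_n$. The shape of the optimal trees depends on $n$ modulo $7$, and a few
orders do not follow the general rule.

The work of G\'orska and Skupie\'n \cite{GS} on inclusion-maximal matchings
implies $M_n=O(1.395337^n)$. Heuberger and Wagner \cite{HW} then solved the
problem completely. Later, Rosenfeld \cite{Ros} used a computational method of
Rote \cite{Rote} to show that inclusion-maximal matchings have the same
exponential growth rate as $M_n$. This gives a second proof of the growth rate,
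but it does not determine the optimal trees. Wu, Zeng and L\"u \cite{WZL}
derived formul\ae{} for $M_n$, taking the characterisation from \cite{HW}. We
know of no other proof of that characterisation, and the purpose of this paper
is to give a simple one.

Throughout, we write
\begin{gather*}
  \lambda=\frac{11+\sqrt{85}}2\approx10.1097722,\qquad
  \theta=\lambda^{1/7}\approx1.3916643,\qquad
  \xi=\frac3\lambda\approx0.2967426,\\
  \kappa=\frac1{1-\xi^2},\qquad
  p=\frac{(4-3\xi)\kappa^2}{\theta^4}\approx0.9969066,\qquad
  q=\frac{4(1-\xi)(3-\xi)^2\kappa^3}{\theta^{10}}\approx0.9947181.
\end{gather*}

\begin{theorem}[Heuberger and Wagner]\label{thm:main}
  There are two optimal trees of order $n$ if $n\in\{6,34\}$, and exactly one
  otherwise. As $n\to\infty$, we have $M_n\sim c_{n\bmod7}\lambda^{n/7}$ with
  the constants of Table~\ref{tab:constants}.
\end{theorem}

\begin{table}[htbp]
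  \[
  \begin{array}{c|ccccccc}
    j&0&1&2&3&4&5&6\\\hline
    \rule{0pt}{2.6ex}
    c_j&\kappa(3-\xi)^2/\theta^7&\kappa/\theta&c_1p^2&c_0q&
      \kappa(3-\xi)/\theta^4&c_1p&c_0q^2\\
    \approx&0.792621&0.787948&0.783080&0.788434&0.790281&0.785510&0.784270
  \end{array}
  \]
  \caption{The constants $c_j$. Reduction by $\lambda^2=11\lambda-9$ gives the
    expressions in \cite[Table~1]{HW}.}
  \label{tab:constants}
\end{table}

We also prove the explicit description of the optimal trees
(Theorem~\ref{thm:structure}). The proof in \cite{HW} uses an auxiliary notion
of optimality for rooted trees and estimates for continued fractions, together
with two tables of replacements and nine families of substitutions that are
verified by computer. Two tools take the place of all this. The first is an
exchange inequality (Lemma~\ref{lem:exchange}) that compares two vertices
without any hypothesis on the path between them. The second is a product formula
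with a free parameter (Lemma~\ref{lem:product}). It bounds $m(T)$ vertex by
vertex, so that a tree can be discarded without constructing a better tree from
it. In the end twelve trees have to be evaluated individually. Two of these miss
the optimum by only about $0.02\%$.

Several ideas come from \cite{HW}: the two types of vertices, the ratio $\rho$,
forks and chains, and the exchange of branches (see \cite{ARW} for a general
treatment of this technique). Lemma~\ref{lem:balance} is a symmetric case of the
exchange lemma of \cite{HW}, and our use of it, especially in
Section~\ref{sec:lengths}, follows Section~6 of that paper. Recursions such as
\eqref{eq:rho} go back to Heilmann and Lieb \cite{HL}, and following a linear
functional through a tree recursion is in the spirit of \cite{Ros,Rote}. The
only result that we use without proof is K\H{o}nig's theorem \cite{LP}: in a
bipartite graph, a maximum matching and a minimum vertex cover have the same
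cardinality.

Section~\ref{sec:description} lists the optimal trees, and Section~\ref{sec:pre}
provides the tools. The degrees in an optimal tree are determined in
Section~\ref{sec:local}, and its overall shape in Section~\ref{sec:global}.

\section{Description of the optimal trees}\label{sec:description}

\begin{definition}
  Let $L$ be the rooted tree with one vertex. Given rooted trees $R_1,\dots,R_k$
  with $k\ge1$, we form $[R_1,\dots,R_k]$ by joining their roots to a new
  vertex, the \emph{top}, and attaching to the top a further new vertex, which
  becomes the root. The rooted trees generated from $L$ in this way are called
  \emph{pieces}. The \emph{fork} $F$ and the \emph{chain} operation $C$ are
  given by
  \[ F=[L,L],\qquad CR=[L,F,R]. \]
  Finally, $R\circ R'$ is the tree obtained by identifying the roots of $R$ and
  $R'$.
\end{definition}

Thus $C$ adds seven vertices, $L\circ R$ is the tree underlying $R$, and
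$CR\circ R'=R\circ CR'$.

\begin{theorem}[{\cite[Theorem~3.3]{HW}}]\label{thm:structure}
  The optimal trees of order at most $6$ are the stars and the tree $F\circ[L]$
  of order $6$. For $n\ge7$, the optimal trees are precisely the following.
  \begin{enumerate}
  \item\label{it:path} For $n=7k+1$, $7k+4$ and $7k+7$: the trees $C^kL$, $C^kF$
    and $F\circ C^kF$ respectively.
  \item\label{it:five} For $n\equiv5\pmod7$: the tree
    $[C^{k_0}L,C^{k_1}L,C^{k_2}L]$ with $k_j=\floor{\frac{n-5+7j}{21}}$.
  \item\label{it:three} For $n\equiv3\pmod7$, $n\ge17$: the tree
    $C^{k_0}F\circ[C^{k_1}F,C^{k_2}F,C^{k_3}F]$ with
    $k_j=\floor{\frac{n-17+7j}{28}}$.
  \item\label{it:two} For $n\equiv2\pmod7$: the tree
    \[ [L,C^{k_1}L,C^{k_3}L]\circ C^{k_0}[L,C^{k_2}L,C^{k_4}L]. \]
    If $n\le30$, then $k_j=\floor{\frac{n-9+7j}{35}}$ for all $j$. If $n\ge37$,
    then $k_0=\floor{\frac{n-37}{35}}$ and $k_j=\floor{\frac{n-2+7j}{35}}$ for
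    $j\ge1$.
  \item\label{it:six} For $n\equiv6\pmod7$, $n\ge27$: the tree
    \[ [C^{k_1}F,C^{k_3}F,C^{k_5}F]\circ C^{k_0}[C^{k_2}F,C^{k_4}F,C^{k_6}F]
       \qquad\text{with } k_j=\floor{\tfrac{n-27+7j}{49}}. \]
  \item\label{it:exc} For $n=10$, $13$, $20$ and $34$ respectively: the trees
    \begin{gather*}
      F\circ[L,F],\qquad [L,L,L]\circ[L,L,[L,L,L]],\\
      [L,L,CL]\circ[L,L,[L,L,L]],\qquad [F,F,F]\circ C[F,F,F].
    \end{gather*}
  \end{enumerate}
\end{theorem}

The order $34$ occurs in both \eqref{it:six} and \eqref{it:exc}.

\section{Preliminaries}\label{sec:pre}

\subsection{The bipartition}

A \emph{coloured} forest has vertices of two types, $A$ and $B$, and each edge
joins vertices of different types. Let $Z(G)$ be the number of matchings of a
coloured forest $G$ that cover all vertices of type $B$. Either $Z(G)=0$ or
$Z(G)=m(G)$. In particular, $Z(T)\le M_n$ for every coloured tree $T$ of
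order $n$.

A coloured tree is \emph{good} if all vertices of type $B$ have degree at least
$2$. Wherever a good tree $T$ is rooted, we can match each vertex of type $B$ to
one of its children. Hence $Z(T)>0$, and $Z(T-v)>0$ for every vertex $v$.

\begin{lemma}\label{lem:good}
  Every optimal tree $T$ of order $n\ge3$ has a good colouring.
\end{lemma}
\begin{proof}
  Give type $B$ to the vertices of a minimum vertex cover and type $A$ to the
  others. By K\H{o}nig's theorem, each maximum matching covers all vertices of
  type $B$ and uses no edge between two of them. Deleting such edges gives a
  coloured forest $G$ with $Z(G)=M_n$. Whenever a vertex of type $B$ has just
  one neighbour, delete all other edges at this neighbour. This does not change
  $Z(G)$, and eventually every component is good or a single edge.

  The star shows that $M_n\ge2$, so some component $G_1$ is good and contains
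  both types. Suppose that there is another component $G_2$. If $G_2$ has a
  vertex of type $B$, join it to a vertex of type $A$ in $G_1$. Otherwise join
  the only vertex of $G_2$ to a vertex of type $B$ in $G_1$. Removing the ends
  of the new edge leaves a forest with $Z>0$, so the new edge strictly increases
  $Z$. Adding further edges yields a coloured tree with $Z>M_n$, which is
  impossible. Hence $T=G_1$.
\end{proof}

\subsection{Exchanging branches}

Let $T$ be a good tree. The \emph{branches} at a vertex $u$ are the components
of $T-u$, rooted at the neighbours of $u$. The branch $R$ with root $v$ has the
\emph{ratio}
\[ \rho(R)=\rho(u,v)=Z(R-v)/Z(R)>0. \]
Let $S_u$ be the sum of the ratios of all branches at $u$, increased by $1$ if
$u$ has type $A$. Classifying matchings by the edge, if any, that covers $u$
or $v$, we obtain
\begin{equation}\label{eq:rho}
  Z(T)=S_u\,Z(T-u),\qquad \rho(u,v)=\frac1{S_v-\rho(v,u)}.
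\end{equation}
A branch at a vertex of type $B$ has ratio at most $1$, with equality if and
only if it is a leaf.

Now let $u\ne v$ be vertices of the same type. Choose a set $I$ of branches at
$u$ not containing $v$, and a set $J$ of branches at $v$ not containing $u$.
Either set may be empty. Let $s$ and $t$ be the sums of the ratios in $I$ and
$J$. Let $T_0$ be $T$ without these branches, and let $\Pi$ be the product of
their values of $Z$. Then
\begin{equation}\label{eq:bilinear}
  Z(T)=\Pi\cdot\Phi(s,t),\qquad \Phi(s,t)=\alpha st+\beta s+\gamma t+\delta,
\end{equation}
where $\alpha=Z(T_0-u-v)$, $\beta=Z(T_0-u)$, $\gamma=Z(T_0-v)$ and
$\delta=Z(T_0)$. The same formula holds after any redistribution of these
branches between $u$ and $v$.

\begin{lemma}[Exchange inequality]\label{lem:exchange}
  If $T$ is optimal and $s>t$, then $S_u-s<S_v-t$.
\end{lemma}
\begin{proof}
  Exchanging $I$ and $J$ cannot increase $Z$. Since
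  $\Phi(s,t)-\Phi(t,s)=(\beta-\gamma)(s-t)$, we get $\beta\ge\gamma$. By
  \eqref{eq:rho}, we have $S_u=\Phi/(\alpha t+\beta)$ and
  $S_v=\Phi/(\alpha s+\gamma)$, so
  \[ S_v-t=\frac{\beta s+\delta}{\alpha s+\gamma}. \]
  For a moment, regard $s$ as a positive variable, by giving the edges from $u$
  to $I$ a common weight. The recursion \eqref{eq:rho} computes $S_v-t$ from $s$
  by applying a map $y\mapsto1/(c+y)$ with $c\ge0$ for each edge of the path
  from $u$ to $v$, and then adding a constant. The path has even length, so
  $S_v-t$ is strictly increasing in $s$. This means that
  $\beta\gamma>\alpha\delta$, and therefore
  \[
    S_u-S_v=\frac{\Phi\cdot\bigl(\alpha(s-t)+\gamma-\beta\bigr)}
      {\alpha\Phi+\beta\gamma-\alpha\delta}<s-t.\qedhere
  \]
\end{proof}

\subsection{Rooted trees}

Colour each piece so that its root has type $A$. It is then good, and
$x(R)=1-\rho(R)$ is the proportion of its maximum matchings that cover the root.
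We have $m(L)=1$ and $x(L)=0$. If $R=[R_1,\dots,R_{d-1}]$, so that the top has
degree $d$, and $x_i=x(R_i)$, then \eqref{eq:rho} gives
\begin{equation}\label{eq:piece}
  m(R)=\Bigl(d-\sum_ix_i\Bigr)\prod_im(R_i),\qquad
  x(R)=\frac1{d-\sum_ix_i}.
\end{equation}
Matchings of two pieces combine unless both cover the root, so
\begin{equation}\label{eq:glue}
  m(R\circ R')=m(R)\,m(R')\bigl(1-x(R)x(R')\bigr).
\end{equation}

\begin{lemma}[Product formula]\label{lem:product}
  Let $0<z<1$. In a piece $R$, give the top of each subpiece
  $[R_1,\dots,R_{d-1}]$ the weight
  \[
    W_z(x_1,\dots,x_{d-1})=\frac{d-z-\sum_ix_i}{\prod_i(1-zx_i)},
    \qquad x_i=x(R_i).
  \]
  Then $f_z(R):=m(R)(1-zx(R))$ is the product of the weights of all vertices of
  type $B$. The weight is non-increasing in $x_i$ if
  $d-z-\sum_{j\ne i}x_j\le1/z$, and non-decreasing in $x_i$ if
  $d-z-\sum_{j\ne i}x_j\ge1/z$.
\end{lemma}
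\begin{proof}
  We have $f_z(L)=1$, and
  $f_z([R_1,\dots,R_{d-1}])=W_z(x_1,\dots,x_{d-1})\prod_if_z(R_i)$ by
  \eqref{eq:piece}. The derivative of $(c-x)/(1-zx)$ has the sign of $cz-1$.
\end{proof}

We will take $z=1/4$, $z=1/3$ and $z=\xi$. To compare a product of weights with
$\theta^n$, note that the degrees of the vertices of type $B$ in a coloured tree
of order $n$ add up to $n-1$.

\subsection{Chains}

Write $f=f_\xi$ and
\[ \tau(R)=\frac{x(R)-\xi}{1-\xi x(R)}. \]
This is an increasing function of $x(R)$, and $|\tau(R)|<1$. By
\eqref{eq:piece}, we have $m(CR)=(11-3x(R))m(R)$ and $x(CR)=3/(11-3x(R))$. Using
$\xi+1/\xi=11/3$ and \eqref{eq:glue}, we obtain
\begin{equation}\label{eq:chain}
  \begin{gathered}
  f(CR)=\lambda f(R),\qquad \tau(CR)=\xi^2\tau(R),\\
  m(R\circ R')=\kappa f(R)f(R')\bigl(1-\tau(R)\tau(R')\bigr).
  \end{gathered}
\end{equation}

We will need the following pieces, listed with their pairs $(m,x)$:
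\begin{align*}
  F&\colon(3,\tfrac13),& CL&\colon(11,\tfrac3{11}),& CF&\colon(30,\tfrac3{10}),\\
  U_0=[L,L,L]&\colon(4,\tfrac14),& U_1=[L,L,CL]&\colon(41,\tfrac{11}{41}),&
  U_2=[L,CL,CL]&\colon(418,\tfrac{11}{38}),\\
  V_0=[F,F,F]&\colon(81,\tfrac13),& V_1=[F,F,CF]&\colon(819,\tfrac{30}{91}),&
  V_2=[F,CF,CF]&\colon(8280,\tfrac{15}{46}).
\end{align*}

\begin{table}[htbp]
  \[
  \begin{array}{r|l|r|l||r|l|r|l}
    n_0&\text{tree}&m&b&n_0&\text{tree}&m&b\\\hline
    7&F\circ F&8&0.7913&17&F\circ V_0&216&0.7840\\
    8&L\circ CL&11&0.7818&19&L\circ U_2&418&0.7834\\
    9&U_0\circ U_0&15&0.7660&20&U_1\circ[L,L,U_0]&571&0.7690\\
    10&F\circ[L,F]&21&0.7706&37&U_2\circ U_2&160083&0.7826\\
    12&L\circ U_1&41&0.7769&55&V_2\circ V_2&61268400&0.7813\\
    13&U_0\circ[L,L,U_0]&56&0.7624&&&&
  \end{array}
  \]
  \caption{Trees of order $n_0$ with $m>b\,\theta^{n_0}$.}
  \label{tab:seeds}
\end{table}

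\begin{lemma}\label{lem:lower}
  For each entry of Table~\ref{tab:seeds}, we have $M_n>b\,\theta^n$ whenever
  $n=n_0+7k$ with $k\ge0$. Moreover,
  \begin{align}
    M_n&>0.76\,\theta^n&&\text{for }n\ge7,\label{eq:lower1}\\
    M_n&>0.781\,\theta^n&&\text{for }n\ge17,\
      n\notin\{20,23,27,30,34,41,48\}.\label{eq:lower2}
  \end{align}
\end{lemma}
\begin{proof}
  In each tree $R\circ R'$ of the table, $x(R)$ and $x(R')$ lie on the same side
  of $\xi$. Hence $m(R\circ C^kR')\ge\lambda^km(R\circ R')$ by \eqref{eq:chain}.
  This proves the first claim, and also \eqref{eq:lower1} and \eqref{eq:lower2}
  unless $n=7k+4$. In that case, $\tau(L)\tau(F)<0$ gives
  $m(L\circ C^kF)>\kappa(3-\xi)\lambda^k=c_4\theta^n$.
\end{proof}

\section{Local structure}\label{sec:local}

From now on, $T$ is an optimal tree of order $n\ge7$ with a good colouring. This
section proves the following statement.

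\begin{proposition}\label{prop:local}
  Every vertex of type $A$ has degree $1$ or $2$, and every vertex of type $B$
  has degree $3$ or $4$. Unless $T=F\circ[L,F]$, every vertex of degree $3$ is
  adjacent to two leaves.
\end{proposition}

\subsection{Vertices of type $A$}

Call a vertex of type $B$ \emph{terminal} if at most one of its neighbours is
not a leaf. If a branch contains vertices of type $B$, then any one of them that
is farthest from its root is terminal.

\begin{lemma}\label{lem:terminal}
  Every terminal vertex $w$ has degree at least $3$, and hence $S_w>2$.
\end{lemma}
\begin{proof}
  Otherwise the neighbours of $w$ are a leaf and a vertex $a$ with a further
  neighbour $b$. Put $s=S_b-\rho(b,a)$ and $r=S_a-\rho(a,b)-\rho(a,w)\ge1$. Let
  $\Pi$ be the product of $Z$ over the branches that hang off the path $baw$.
  Then $Z(T)=\Pi\,(rs+s+1)$.

  Replacing $w$ and its leaf by two leaves at $b$ gives $\Pi\,(r(s+2)+1)$, so
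  $s\ge2r\ge2$. Moving any branch of ratio $\sigma$ not containing $a$ from $b$
  to $w$ gives $\Pi\,(r(s-\sigma)(1+\sigma)+s+1)$, so $s\le1+\sigma\le2$. Thus
  $r=1$, $s=2$, and every such branch is a leaf. But then $n=6$.
\end{proof}

\begin{lemma}\label{lem:A}
  Every vertex of type $A$ has degree at most $2$.
\end{lemma}
\begin{proof}
  Suppose that $a$ has type $A$ and three neighbours $b_1,b_2,b_3$. Choose a
  terminal vertex $w_i$ in the branch at $a$ with root $b_i$. We may assume that
  $S:=S_{w_1}\ge S_{w_2}$. We have $S_{b_i}-\rho(b_i,a)<S_{w_i}$: this is
  trivial if $w_i=b_i$, and otherwise it is Lemma~\ref{lem:exchange} with
  $J=\emptyset$. By \eqref{eq:rho}, $\rho(a,b_i)>1/S$ for $i=1,2$.

  Now apply Lemma~\ref{lem:exchange} to $a$ and a leaf $v$ adjacent to $w_1$,
  where $I$ consists of the branch with root $b_3$ and $J=\emptyset$. This gives
  \[ 1+\frac2S<S_a-\rho(a,b_3)<S_v=1+\frac1{S-1}. \]
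  Hence $S<2$, contrary to Lemma~\ref{lem:terminal}.
\end{proof}

It follows that every branch at a vertex of type $B$ is a piece, and that $T$
becomes a piece when it is rooted at a leaf.

\subsection{Degree bounds for vertices of type $B$}

\begin{lemma}\label{lem:ratio}
  Let $R$ be a branch at a vertex $v$ of type $B$. Then $\rho(R)>3/5$, and if
  $R\ne L$, then $S_v-\rho(R)>8/5$. In particular, $v$ has degree at least $3$.
\end{lemma}
\begin{proof}
  Let $\rho_0$ be the least ratio of a branch at a vertex of type $B$. We claim
  that $S_v-\rho(R)\ge1+\rho_0$ if $R\ne L$. If $v$ is terminal, this follows
  from Lemma~\ref{lem:terminal}. Otherwise there is a terminal vertex $w$ in
  another branch at $v$. Lemma~\ref{lem:exchange}, applied to a leaf at $w$ and
  to $R$, gives $S_v-\rho(R)>S_w-1\ge1+\rho_0$.

  A non-leaf branch at a vertex $u$ of type $B$ has ratio $y/(1+y)$, where
  $y=S_v-\rho(R)$, $v$ is its top and $R$ is the branch at $v$ containing $u$.
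  Hence $\rho_0\ge(1+\rho_0)/(2+\rho_0)$, and so
  $\rho_0\ge(\sqrt5-1)/2>3/5$.
\end{proof}

\begin{lemma}\label{lem:four}
  No vertex has degree greater than $4$.
\end{lemma}
\begin{proof}
  Let $v$ have degree at least $5$. Suppose first that some vertex $w$ has
  degree $3$, and let $u$ be the next vertex of type $B$ on the path from $w$ to
  $v$. Lemma~\ref{lem:exchange}, with one branch at $u$ and none at $w$, gives
  $S_u<S_w+1\le4$. So the branch at $w$ containing $v$ has ratio less than
  $4/5$. Now apply Lemma~\ref{lem:exchange} with two branches at $v$ and one at
  $w$. Since $s>6/5>t$, we get the contradiction
  \[ \tfrac95<S_v-s<S_w-t<1+\tfrac45. \]

  Thus all vertices of type $B$ have degree at least $4$. Root $T$ at a leaf. By
  \eqref{eq:piece} and induction, $x\le1/3$ for $T$ and all its subpieces. We
  use Lemma~\ref{lem:product} with $z=1/4$ and write $X=\sum_ix_i$. A vertex of
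  degree $4$ has weight at most $(15/4-X)/(1-X/4)\le15/4<\theta^4$. For degree
  $d\ge5$ we use the inequalities $1-x/4\ge(3/4)^x$ on $[0,1]$ and
  $y(3/4)^y\le1/(e\ln\frac43)$. The weight is then at most
  \[
    \Bigl(d-\frac14-X\Bigr)\Bigl(\frac43\Bigr)^X
    \le\frac{(4/3)^{d-1/4}}{e\ln(4/3)}
    <1.191\Bigl(\frac43\Bigr)^d<0.962\,\theta^d.
  \]
  Therefore
  $m(T)\le\frac{12}{11}f_{1/4}(T)<\frac{12}{11}\cdot0.962\,\theta^{n-1}
  <0.76\,\theta^n$, contrary to \eqref{eq:lower1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
  Only the last assertion remains. By Lemma~\ref{lem:four} and \eqref{eq:piece},
  every non-leaf branch at a vertex of type $B$ has ratio at most $3/4$. Since
  $2\cdot\frac34<\frac85$, Lemma~\ref{lem:ratio} shows that every vertex of
  degree $3$ is adjacent to a leaf. Suppose that $j\ge1$ of them are adjacent to
  exactly one leaf, and let $v$ be one of these.

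  If a vertex $u$ of degree $4$ were adjacent to a leaf, we could apply
  Lemma~\ref{lem:exchange} to this leaf and a non-leaf branch at $v$. This would
  give $\frac95<S_u-1<S_v-t\le\frac74$. So none of the vertices of degree $4$,
  say $i$ in number, is adjacent to a leaf. It follows that there are $2i+2$
  terminal vertices, all of degree $3$, and that $n=7+10i+3j$.

  Write $T=F\circ R$, so that $m(T)=3f_{1/3}(R)$. By induction, all non-leaf
  subpieces of $R$ have $x\ge1/3$. By Lemma~\ref{lem:product}, the weights of
  the three sorts of vertices are therefore at most
  \[
    W_{1/3}(0,0)=\tfrac83,\qquad W_{1/3}(0,\tfrac13)=\tfrac{21}8,\qquad
    W_{1/3}(\tfrac13,\tfrac13,\tfrac13)=\tfrac{243}{64}.
  \]
  They occur $2i+1$, $j$ and $i$ times in $R$, so
  \[
    m(T)\le8\cdot27^i\bigl(\tfrac{21}8\bigr)^j
      <0.792\cdot0.991^i\cdot0.974^j\,\theta^n.
  \]
  Now \eqref{eq:lower1} forces $j=1$ and $i\le1$. If $i=1$, then $n=20$ and
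  $m(T)\le567<571\le M_{20}$. Hence $i=0$ and $T=F\circ[L,F]$.
\end{proof}

\section{Global structure}\label{sec:global}

\subsection{Hubs and links}

Assume now that $T\ne F\circ[L,F]$. By Proposition~\ref{prop:local}, a branch
$R$ at a vertex of degree $4$ is $L$, $F$ or of the form $[R_1,R_2,R_3]$.
Induction gives
\begin{equation}\label{eq:range}
  \tfrac14\le x(R)\le\tfrac13\qquad\text{if }R\ne L,
\end{equation}
and $x([R_1,R_2,R_3])=1/3$ only if $x(R_i)=1/3$ for all $i$.

A vertex of degree $4$ is a \emph{link} if both $L$ and $F$ occur among its
branches, and a \emph{hub} otherwise. Every branch at a vertex of degree $4$ has
the form $C^kR$, where $R$ is $L$, $F$ or a piece whose top is a hub. If there
is no hub, then $T=E\circ C^kE'$ with $E,E'\in\{L,F\}$. This is
case~\eqref{it:path} of Theorem~\ref{thm:structure}.

So let $T$ have $h\ge1$ hubs. We say that $T$ is of the \emph{first kind} if
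some hub is adjacent to no leaf, and of the \emph{second kind} otherwise.

\begin{lemma}\label{lem:balance}
  If $T=[R_1,R_2,R_3]\circ C^k[R_1',R_2',R_3']$ with $k\ge0$ and
  $x(R_1)>x(R_1')$, then
  \[ x(R_2)+x(R_3)\le x(R_2')+x(R_3'). \]
\end{lemma}
\begin{proof}
  Use \eqref{eq:bilinear} with $I=\{R_1,R_2,R_3\}$ and $J=\{R_1',R_2',R_3'\}$.
  The symmetry of $T_0$ gives $\beta=\gamma$, and $\alpha>0$ because the
  components of $T_0-u-v$ are good. Exchanging $R_1$ and $R_1'$ preserves $s+t$,
  and it increases $st$ by
  \[
    \bigl(x(R_1)-x(R_1')\bigr)\bigl(x(R_2)+x(R_3)-x(R_2')-x(R_3')\bigr).
  \]
  As $T$ is optimal, this is not positive.
\end{proof}

\begin{lemma}\label{lem:noF}
  A hub that is adjacent to a leaf has no branch of the form $C^kF$.
\end{lemma}
\begin{proof}
  Suppose that its branches are $L$, $C^kF$, $R$ and $R'$. None of them is $F$,
  so $k\ge1$ and $T=[F,F,L]\circ C^{k-1}[R,R',L]$. By Lemma~\ref{lem:balance},
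  $x(R)$ and $x(R')$ are not both less than $1/3$. Say $x(R)=1/3$, so that
  $R=[R_1,R_2,R_3]$ with $x(R_i)=1/3$ for all $i$. Then
  $T=[R_1,R_2,R_3]\circ[C^kF,L,R']$ violates Lemma~\ref{lem:balance}, since
  $x(C^kF)<1/3$ and $x(R')<2/3$.
\end{proof}

\subsection{Trees of the first kind}

\begin{proposition}\label{prop:first}
  If $T$ is of the first kind, then $h\le2$, and every branch at a hub that
  contains no hub has the form $C^kF$.
\end{proposition}
\begin{proof}
  Let $v$ be a hub adjacent to no leaf. If a vertex $u$ of degree $4$ were
  adjacent to two leaves, we could apply Lemma~\ref{lem:exchange} to a leaf at
  $u$ and one branch at $v$. By \eqref{eq:range}, this would give
  $\frac73\le S_u-1<S_v-t\le\frac94$. So each vertex of degree $4$ is adjacent
  to no leaf or to one leaf. Let $i$ and $j$ be the respective numbers. Then
  $2+2i+j$ vertices have degree $3$, and $n=7+10i+7j$.

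  Write $T=F\circ R$. As $1/(4-2\cdot0.29)>0.29$, induction gives $x\ge0.29$ for
  $R$ and all its non-leaf subpieces. For $d=4$ and $z=\xi$, the weight in
  Lemma~\ref{lem:product} is non-decreasing in a variable if the other two add
  up to at most $1/3$, and non-increasing otherwise. So the weights of the two
  sorts of vertices of degree $4$ are at most
  \[
    W_\xi(0.29,0.29,0.29)<3.7114\qquad\text{and}\qquad
    W_\xi(0,\tfrac13,\tfrac13)=\frac\lambda{3-\xi},
  \]
  while the $1+2i+j$ vertices of degree $3$ in $R$ have weight $3-\xi$.
  Furthermore, $m(T)/f(R)=(3-x(R))/(1-\xi x(R))$ decreases as $x(R)$ grows, so
  it is less than $2.9652$. Altogether,
  \[
    m(T)<2.9652\,(3-\xi)\bigl(3.7114\,(3-\xi)^2\bigr)^i\lambda^j
      <0.793\cdot0.9954^i\,\theta^n.
  \]
  If $i=3$, then $n=37+7j$ and $m(T)<0.7822\,\theta^n$. If $i\ge4$, then
  $n\ge47$, $n\ne48$ and $m(T)<0.779\,\theta^n$. Both contradict
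  Lemma~\ref{lem:lower}, so $i\le2$.

  No branch at a hub is $C^kL$ with $k\ge1$, as it would contain a link adjacent
  to two leaves. Suppose that a hub is adjacent to a leaf. By
  Lemma~\ref{lem:noF}, its other three branches all contain hubs. In each of
  them choose a hub farthest from the root. It has three branches without hubs,
  so by the same argument it is adjacent to no leaf. This gives $i\ge3$, a
  contradiction. Hence no hub is adjacent to a leaf, and $h=i\le2$.
\end{proof}

For a tree of the first kind, the branches $C^kF$ at the hubs are called
\emph{legs}, and $k$ is the \emph{length} of the leg. If there are $K$ links,
then $n=7+10h+7K$.

\subsection{Trees of the second kind}

Let $T$ be of the second kind, and set aside one leaf at each hub. The other
branches at hubs that contain no hub are again called \emph{legs}. There are
$h+2$ of them. By Lemma~\ref{lem:noF}, each has the form $C^kL$, and $k$ is its
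\emph{length}. If there are $K$ links, then $K$ vertices have degree $3$, so
$n=1+4h+7K$.

\begin{lemma}\label{lem:second}
  Every branch at a hub has $x<\xi$. If some leg has length $0$, then all legs
  have length at most $1$, and no link lies between two hubs.
\end{lemma}
\begin{proof}
  The branches at hubs are built from $L$ by the operations $R\mapsto CR$ and
  $(R,R')\mapsto[L,R,R']$. Both preserve the inequality $x<\xi$: the first by
  \eqref{eq:chain}, the second because $1/(4-2\xi)<\xi$.

  Now let a hub $u$ have the branches $L,L,Q,Q'$. It suffices to show that every
  link is adjacent to two leaves. Otherwise some link has branches $L,F,R,R'$,
  where $R\ne L$ and $R'$ contains $u$. Lemma~\ref{lem:exchange}, applied to a
  leaf at $u$ and to $R$, gives
  \[ \tfrac13+x(R')<x(Q)+x(Q')<2\xi<\tfrac35. \]
  So $x(R')<4/15$, which forces $R'=[L,L,L]$ by \eqref{eq:piece} and
  \eqref{eq:range}. Then $u$ is the top of $R'$, so $Q$ or $Q'$ is a leaf and
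  $x(Q)+x(Q')<1/3$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:second}
  If $T$ is of the second kind, then $h\le2$, or $T$ is the tree of order $13$
  or $20$ in case~\eqref{it:exc} of Theorem~\ref{thm:structure}.
\end{proposition}
\begin{proof}
  Rooted at the last leaf of a leg, $T$ is a piece $C^k[L,R,R']$, and $x(T)<\xi$
  as in Lemma~\ref{lem:second}. Each link, together with its fork, contributes a
  factor $\lambda$ to $f(T)$. By Lemmata~\ref{lem:product} and~\ref{lem:second},
  each hub has weight at most $W_\xi(0,\xi,\xi)=p\,\theta^4$. Hence
  \[
    m(T)<\kappa f(T)\le\kappa\lambda^K(p\,\theta^4)^h=c_1p^h\theta^n
      <0.788\cdot0.997^h\,\theta^n.
  \]
  Let $h\ge3$. Then $m(T)<0.781\,\theta^n$. As $n=1+4h+7K$, the bound
  \eqref{eq:lower2} leaves only $h=3$ with $K\le5$, and $h=10$ with
  $n\in\{41,48\}$. In the latter case $m(T)<0.765\,\theta^n$, which contradicts
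  Lemma~\ref{lem:lower} with $n_0=20$.

  So $h=3$ and $K\le5$. Then all five legs have length at most $1$, and no link
  lies between two hubs. This follows from Lemma~\ref{lem:second} if some leg
  has length $0$, and from $K\le5$ otherwise. Therefore
  \[ T=U_i\circ[L,C^kL,U_j],\qquad 0\le i\le j\le2,\quad k\in\{0,1\}. \]
  Table~\ref{tab:three} lists the values of these twelve trees, computed from
  \[
    m(T)=m(U_i)\,m(U_j)\,m(C^kL)\bigl(4-x(U_i)-x(U_j)-x(C^kL)\bigr).
  \]
  Only the two trees with $m=56$ and $m=571$ can be optimal.
\end{proof}

\begin{table}[htbp]
  \[
  \begin{array}{c|lll|l}
    n&\multicolumn{3}{c|}{(i,j,k)\colon m}&\text{a better tree}\\\hline
    13&(0,0,0)\colon56&&&\\
    20&(0,1,0)\colon571&(0,0,1)\colon568&&\\
    27&(1,1,0)\colon5822&(0,1,1)\colon5789&(0,2,0)\colon5786&
      V_0\circ V_0\colon5832\\
    34&(1,1,1)\colon58999&(1,2,0)\colon58993&(0,2,1)\colon58630&
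      V_0\circ V_1\colon59049\\
    41&(2,2,0)\colon597740&(1,2,1)\colon597509&&V_1\circ V_1\colon597861\\
    48&(2,2,1)\colon6050968&&&V_1\circ V_2\colon6052320
  \end{array}
  \]
  \caption{The remaining trees with three hubs.}
  \label{tab:three}
\end{table}

\subsection{The lengths of the chains}\label{sec:lengths}

We will use the fact that integers $k_0\le\dots\le k_{r-1}\le k_0+1$ with sum
$K$ satisfy $k_j=\floor{(K+j)/r}$. Such a sequence is called \emph{balanced}.

\begin{proposition}\label{prop:lengths}
  If $h\in\{1,2\}$, then $T$ is one of the trees in
  cases~\eqref{it:five}--\eqref{it:six} of Theorem~\ref{thm:structure}, or
  $T=V_0\circ CV_0$.
\end{proposition}
\begin{proof}
  Put $E=F$ for the first kind and $E=L$ for the second. For every branch $R$ at
  a hub, $\tau(R)$ has the sign of $\tau(E)$. For the second kind this is
  Lemma~\ref{lem:second}, and for the first it follows in the same way from
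  $1/(4-3\xi)>3/10>\xi$. We can therefore extend the notion of length by
  defining a real number $\ell(R)$ through
  \[ \tau(R)=\xi^{2\ell(R)}\tau(E). \]
  Then $\ell(E)=0$ and $\ell(CR)=\ell(R)+1$, and $\ell$ grows as $x$
  approaches $\xi$.

  If $CR$ and $R'$ are two branches at a hub, and $R'$ is not the leaf set
  aside, then
  \begin{equation}\label{eq:length}
    \ell(CR)\le\ell(R')+1.
  \end{equation}
  To see this, apply Lemma~\ref{lem:balance} to $T=[R,L,F]\circ[R',R'',R''']$.
  For the first kind, $x(R'')+x(R''')>1/3$, so $x(R')\le x(R)$. For the second
  kind, $R''$ or $R'''$ is a leaf and the sum is less than $1/3$, so
  $x(R)\le x(R')$. In both cases $\ell(R)\le\ell(R')$.

  In particular, the lengths of the legs at each hub are balanced. For $h=1$,
  this gives cases~\eqref{it:five} and~\eqref{it:three}.

  Let $h=2$ and write $T=P\circ C^{k_0}Q$, where the tops of $P$ and $Q$ are the
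  hubs. Each hub has $r$ legs, with $r=3$ for the first kind and $r=2$ for the
  second. Their lengths are $\floor{(a+j)/r}$ in $P$ and $\floor{(b+j)/r}$ in
  $Q$, where $0\le j<r$ and, say, $a\le b$. If $b\ge a+2$, then every leg of $Q$
  is at least as long as the corresponding leg of $P$, and at least two are
  longer. This contradicts Lemma~\ref{lem:balance}. So $b\le a+1$, and the
  lengths of all legs form a balanced sequence $k_1,\dots,k_{2r}$ in which the
  odd indices belong to $P$ and the even ones to $Q$.

  If $T$ is of the second kind and $k_1=0$, then $k_0=0$ by
  Lemma~\ref{lem:second}. So $k_0,\dots,k_4$ is balanced and $n\le30$, as in
  case~\eqref{it:two}. In the remaining cases, we have the following bounds for
  $Q$, and likewise for $P$.
  \begin{itemize}
  \item For the first kind, $x(CF)=3/10<x(Q)\le x(F)$. Hence $0\le\ell(Q)<1$,
    and $\ell(Q)=0$ only if $Q=V_0$.
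  \item For the second kind with $k_1\ge1$, the values of $x$ on the two legs of
    $Q$ have a sum in $[\frac6{11},2\xi)$. This lies strictly between $\frac13$
    and $\frac13+\frac3{11}$. Hence $x(CL)<x(Q)<x(C^2L)$, that is,
    $1<\ell(Q)<2$.
  \end{itemize}
  If $k$ is the length of a leg of $P$, then
  \begin{equation}\label{eq:middle}
    k-1\le k_0+\ell(Q)\le k+1.
  \end{equation}
  Indeed, the left inequality is \eqref{eq:length} if $k\ge1$, and the right one
  is \eqref{eq:length} if $k_0\ge1$. Otherwise they follow from the bounds on
  $\ell(Q)$. The same holds with $P$ and $Q$ interchanged.

  For the second kind, \eqref{eq:middle} says that every leg has length $k_0+1$
  or $k_0+2$. So $k_0+1,k_1,\dots,k_4$ is balanced and $n\ge37$, as in
  case~\eqref{it:two}.

  For the first kind, suppose that every leg has length $k_0$ or $k_0+1$. Then
  $k_0,\dots,k_6$ is balanced, as in case~\eqref{it:six}. Otherwise, by
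  \eqref{eq:middle}, a leg at one hub has length $k_0-1$, and the piece at the
  other hub is $V_0$. Applying \eqref{eq:middle} to a leg of this $V_0$ gives
  $k_0=1$ and $P=Q=V_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:structure} and~\ref{thm:main}]
  For $n\le3$ there is only one tree. The trees of orders $4$, $5$ and $6$ have
  $m=3,1$; $m=4,3,2$; and $m=5,5,4,3,1,1$ respectively. The maxima belong to the
  stars and to $F\circ[L]$.

  For $n\ge7$, Propositions~\ref{prop:local}, \ref{prop:first},
  \ref{prop:second} and~\ref{prop:lengths} show that every optimal tree appears
  in the list of Theorem~\ref{thm:structure}. For $n\ne34$, the list contains
  exactly one tree of order $n$, which is therefore the unique optimal tree. For
  $n=34$, it contains $V_0\circ V_1$ and $V_0\circ CV_0$. Both have $59049$
  maximum matchings, and they are not isomorphic because their hubs are at
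  distances $2$ and $4$.

  The asymptotic formul\ae{} in case~\eqref{it:path} follow at once from
  \eqref{eq:chain}, since $f(L)=1$ and $f(F)=3-\xi$. In
  cases~\eqref{it:five}--\eqref{it:six}, write $T=E\circ R$, where
  $E\in\{L,F\}$ is the end of a leg. All $k_j$ tend to infinity with $n$. By
  \eqref{eq:chain}, we get $m(T)\sim\kappa f(E)f(R)$, and $x\to\xi$ for every
  branch at a hub other than the leaves set aside. Lemma~\ref{lem:product} now
  gives
  \[ m(T)\sim\kappa\lambda^KW_\xi(0,\xi,\xi)^h=c_1p^h\theta^n \]
  for the second kind. For the first kind, which has $2h+2$ legs, it gives
  \[
    m(T)\sim\kappa\lambda^K(3-\xi)^{2h+2}W_\xi(\xi,\xi,\xi)^h=c_0q^h\theta^n.
  \]
  Taking $h=1$ and $h=2$ yields the remaining constants of
  Table~\ref{tab:constants}.
\end{proof}

\end{document}
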